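\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{predl}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\PP}{\mathcal P}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\p}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\pt}[1]{\bigskip\noindent{\bf #1}}

\begin{document}

\begin{center}
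{\Large\bf Higher times in the Painlev\'e--Calogero correspondence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Levin and Olshanetsky obtained a family of Painlev\'e VI equations, and more generally the isomonodromic deformations of $G$-connections on pointed curves, by symplectic reduction. On the critical level their flows give only the quadratic Hitchin Hamiltonians. We prove that all Hitchin Hamiltonians, and all entire functions of them, are critical limits of commuting isomonodromic flows. The simple group, the genus and the orders of the poles are arbitrary. The new times arise by regluing the connection along closed curves with a matrix Hopf equation. In Schottky coordinates the Hamiltonians Poisson commute and do not contain the level. For the elliptic Calogero $N$-body system this gives $N-1$ commuting non-autonomous flows. Under a completeness assumption, all hierarchies of this kind are classified by one generating function. For curves without marked points we find the exact range of the times. It is uniform on the phase space only for quadratic Hamiltonians.
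\end{abstract}

\section{Introduction}

{\bf 1.} In the elliptic form \cite{Ma}, Painlev\'e VI is a Calogero type system whose time is the modulus of the curve. Levin and Olshanetsky \cite{LO1} explained this for a one-parameter family of constants, by reduction from flat ${\rm SL}_2$ connections on a punctured torus. Their scheme applies to any simple group and any pointed curve. It contains a parameter $\ka$, the level, and for $\ka\to0$ the isomonodromic flows become Hitchin flows.

The times in that scheme are the moduli of the pointed curve, so only the quadratic Hamiltonians appear. The $N$-body Calogero system has $N-1$ integrals, and one of them gets a non-autonomous partner. On a closed curve of genus $g$, partners exist for $3g-3$ out of $(g-1)\dim G$ integrals. In this paper we construct all the missing flows.

\pt{2. The Calogero hierarchy.} Let $\theta$ be the odd theta function of $\C/(\Z+\tau\Z)$, and let $\nu\ne0$. Krichever's Lax matrix \cite{Kr1} is
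\begin{equation}\label{lax}
L^0_{ij}=v_i\de_{ij}+\nu(1-\de_{ij})\phi(u_i-u_j,z),\qquad
\phi(u,z)=\frac{\theta'(0)\theta(u+z)}{\theta(u)\theta(z)},
\end{equation}
where $\sum u_i=\sum v_i=0$. The $a$-periods $H_k^0=\frac1k\oint\tr(L^0)^k\,dz$, $k=2,\dots,N$, form a complete set of Calogero integrals. Put $t_2=\tau$ and $\p_k=\p/\p t_k$.

\begin{theor}\label{cal}
There are functions $H_k(u,v;t_2,\dots,t_N)$, $k=2,\dots,N$, holomorphic in a neighbourhood of the set $\{t_3=\dots=t_N=0,\ u_i-u_j\notin\Z+\tau\Z\}$ and equal to $H_k^0$ on it, such that
$$\{H_k,H_l\}=0,\qquad \p_kH_l=\p_lH_k.$$
For every $\ka\neq0$ the compatible equations
\begin{equation}\label{pc}
2\pi i\ka\,\p_ku=\frac{\p H_k}{\p v},\qquad 2\pi i\ka\,\p_kv=-\frac{\p H_k}{\p u}
\end{equation}
preserve the monodromy invariants of an $N\times N$ linear problem. The flows extend to a deformation of the completed phase space, holomorphically in the times and in $\ka$, including $\ka=0$.
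\end{theor}

For $N=2$ this is the Painlev\'e VI family of \cite{LO1}.

\pt{3.} Theorem \ref{cal} is an example of the following general results.
\begin{itemize}
\item For any simple group, curve and poles, any collection of entire functions of the Hitchin Hamiltonians is the critical limit of commuting isomonodromic flows (Theorem \ref{main}).
\item In every genus there are coordinates in which the non-autonomous Hamiltonians do not depend on $\ka$ (Theorem \ref{exact}).
\item If the Hitchin Hamiltonians are complete, there are no other hierarchies (Theorem \ref{class}).
\item On a closed curve, the range of a time of degree $k$ is of exact order $|\la|^{2-k}$ when the Higgs field is scaled by $\la$. No hierarchy does better (Theorem \ref{range}).
\end{itemize}
For a fixed $\ka\ne0$ it is easy to add formal times. The point here is that on any compact part of the phase space, Liouville tori included, the domain of the times stays fixed as $\ka\to0$. By the last result, the restriction to compact parts cannot be removed in general. We do not claim the Painlev\'e property in the higher times, and we do not treat spinless systems that are not of Hitchin type.

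Since \cite{LO1} the correspondence has been extended to other root systems and to the other Painlev\'e equations \cite{T1,T2,BCR}, and to a $2\times2$ elliptic problem with four constants \cite{Z}. The general picture was established by Krichever \cite{Kr2} and by Ben-Zvi and Frenkel \cite{BF}; see \cite{H5,LL} for recent work. For simple poles all these results concern the quadratic Hamiltonians.

The closest earlier work is \cite{LO2,Ol}. There Levin and Olshanetsky proposed to use the moduli of $W_k$-structures as times for the higher ${\rm SL}_N$ integrals, and derived equations of motion by a field-theoretic reduction. The idea of reducing the free flows of higher invariants is theirs. To our knowledge, the solvability of the nonlinear constraints and the existence of the reduced space have not been proved.

Our regluing is a nonlinear version of the Schiffer variation. Schottky coordinates come from Bernard's work \cite{Be}. The first order cohomology class used in Theorem \ref{range} goes back to Hitchin \cite{H3}. Higher times also occur in extended Seiberg--Witten theory \cite{MN} and in higher complex structures \cite{FT}. We do not use these two theories.

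\section{Reduction with higher times}

{\bf 1. The phase space.} Let $G$ be a simply connected complex simple group, with Lie algebra $\g$ and invariant form $\pr{\,,\,}$. Let $\Si$ be a compact curve of genus $g$ with marked points $x_1,\dots,x_n$. At $x_a$ fix an orbit $\mathcal O_a$ of polar parts under holomorphic gauge transformations. For a simple pole this is an adjoint orbit of residues. A $\ka$-connection is a holomorphic $G$-bundle $\mathcal E$ with an operator $\ka d+L$ whose polar parts $p_a$ lie in $\mathcal O_a$. We write
$$f\cdot L=fLf^{-1}-\ka\,df\,f^{-1},\qquad \nabla M=\ka\,dM+[L,M].$$

Let $\M$ be a Hausdorff open part of the moduli stack of $\ka$-connections, with $\ka\in\C$ variable, whose points have only central automorphisms. An example is the set of all stable connections with this property.

We use standard deformation theory \cite{BR,Fa,Mk}. Let $\mathcal C^1$ be the sheaf of $\ad\mathcal E$-valued one-forms with polar parts tangent to the $\mathcal O_a$. The hypercohomology of $\nabla:\ad\mathcal E\to\mathcal C^1$ is self-dual, so $\mathbb H^0=\mathbb H^2=0$ on $\M$. Hence $\M$ is a manifold with local universal families, and $\ka$ is a submersion. The duality on $\mathbb H^1$ gives a symplectic form $\om$ on the fibres $\M_\ka$, whose dimension is $2d=(2g-2)\dim G+\sum\dim\mathcal O_a$.

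A {\em cut} is an analytic simple closed curve that avoids the marked points. Near a cut we use a coordinate $z$ mod $1$ which is real on it. Fix disjoint cuts $c_1,\dots,c_m$, and a nonempty finite union $c_0$ of further disjoint cuts. Let $\Si'$ be the bordered surface obtained by cutting along all of them. Objects on $\Si'$ are assumed to continue slightly beyond the boundary. Their germs from the sides $\pm\,{\rm Im}\,z>0$ get the superscripts $\pm$.

By the Oka--Grauert principle, $G$-bundles are trivial on $\Si'$, also in local families. So a connection is given by a form $L$ on $\Si'$ and transition functions $\ga$ on the cuts, with $L^+=\ga\cdot L^-$. Since $G$ is simply connected, the same principle shows that a gauge transformation on $\Si'$ is a finite product of exponentials, again locally in families.

For a variation $\de$ with fixed $\ka$ put $\eta=\ga^{-1}\de\ga$. Then
\begin{equation}\label{var}
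\ga^{-1}\de L^+\ga=\de L^--\nabla\eta ,
\end{equation}
where $\nabla$ is formed with $L^-$. Let $\de_ip_a$ be the polar part of $[L,X_i]$. The \v Cech expression for the symplectic form is
\begin{equation}\label{om}
\begin{gathered}
\om=\sum_{s=0}^m\om_{c_s}+\om_{\mathcal O},\qquad
\om_{\mathcal O}(\de_1,\de_2)=2\pi i\sum_a\Res_{x_a}\pr{L,[X_1,X_2]},\\
\om_c(\de_1,\de_2)=\oint_c\bigl(\pr{\eta_2,\de_1L^-}-\pr{\eta_1,\de_2L^-}+\pr{\eta_1,\nabla\eta_2}\bigr).
\end{gathered}
\end{equation}
Each $\om_c$ is closed, being the sum of $d\oint\pr{L^-,\eta}$ and the loop group cocycle $\ka\oint\pr{\eta_1,\p_z\eta_2}dz$. For a gauge variation we have $\de_1L=\nabla M$ and $\eta_1=M^--\ga^{-1}M^+\ga$, so (\ref{var}) gives
$$\om_c=\oint_c\bigl(\pr{M^+,\de_2L^+}-\pr{M^-,\de_2L^-}\bigr).$$
These terms cancel $\om_{\mathcal O}$ by the residue theorem. Thus (\ref{om}) is gauge invariant.

\pt{2. The free flows.} For $s=1,\dots,m$ let $P_s(z,A)$ be holomorphic for $z$ near $c_s$ and $A\in\g$, and $G$-invariant in $A$. Let $\xi_s(z,A)$ be its gradient in $A$. Invariance gives $[A,\xi_s]=0$. For a form $A(z)dz$ near $c_s$ consider the functional and the matrix Hopf equation
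\begin{equation}\label{hopf}
H_s(A)=\oint_{c_s}P_s(z,A)\,dz,\qquad \p_tA=\p_z\bigl(\xi_s(z,A)\bigr).
\end{equation}
They do not depend on the coordinate if $P_s\,dz$ is treated as a one-form. The flow $\Phi^s_t$ of (\ref{hopf}) preserves $\oint A\,dz$. It also preserves $H_s$, because $\oint\pr{\xi_s,\p_z\xi_s}dz=0$.

We use the Cauchy--Kovalevskaya theorem in the following form (see \cite{Ni}). For initial data in a ball of bounded holomorphic functions on a strip, and for small $t$, the map $(A,t)\mapsto\Phi^s_tA$ is holomorphic with values in the bounded holomorphic functions on any fixed smaller strip.

The flow does not contain $\ka$. Nevertheless it is a gauge transformation for every $\ka\neq0$. Define $\ga_s(t)$ by
\begin{equation}\label{gs}
\ka\,\p_t\ga_s=-\xi_s(z,\Phi_t^sA)\,\ga_s,\qquad\ga_s(0)=1.
\end{equation}
Both $\Phi^s_tA$ and $\ga_s(t)\cdot A$ solve the linear equation $\p_tB=\p_z\xi_s+\ka^{-1}[B,\xi_s]$, with $\xi_s$ as in (\ref{gs}). So they are equal.

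\begin{lem}\label{free}
For $L^-=A\,dz$ and $\ga=\ga_s(t)$ one has $\om_{c_s}=-\ka^{-1}dH_s\wedge dt$.
\end{lem}
\begin{proof}
Write $A_t=\Phi_t^sA$. For variations with fixed $t$, (\ref{gs}) gives $\p_t\eta=-\ka^{-1}\ga^{-1}(\de\xi_s)\ga$. Integrating by parts and using (\ref{var}), we get
$$\p_t\,\om_{c_s}(\de_1,\de_2)=-\frac1\ka\oint\bigl(\pr{\de_2\xi_s,\de_1A_t}-\pr{\de_1\xi_s,\de_2A_t}\bigr)dz=0,$$
since the Hessian of $P_s$ is symmetric. At $t=0$ both $\eta_i$ vanish, so $\om_{c_s}(\de_1,\de_2)=0$. For $\de_2=\p_t$ we have $\de_2L^-=0$ and $\eta_2=-\ka^{-1}\ga^{-1}\xi_s\ga$. Hence
$$\om_{c_s}(\de_1,\p_t)=\oint\pr{\eta_2,\de_1L^--\nabla\eta_1}=-\frac1\ka\oint\pr{\xi_s,\de_1A_t}dz=-\frac{\de_1H_s}\ka.\qedhere$$
\end{proof}

\pt{3. The constraints.}
\begin{defi}
A {\em welded connection} with parameters $(\ka,t_1,\dots,t_m)$ is a form $L$ on $\Si'$ with polar parts in the $\mathcal O_a$, together with a transition function $\ga$ on $c_0$, such that
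\begin{equation}\label{weld}
L^+=\ga\cdot L^-\ \text{ on }c_0,\qquad L^+=\Phi^s_{t_s}L^-\ \text{ on }c_s,\quad s=1,\dots,m.
\end{equation}
\end{defi}

For $t=0$ this is an ordinary $\ka$-connection. The definition makes sense for $\ka=0$. For $\ka\ne0$ we can insert the transition functions (\ref{gs}) and obtain an ordinary connection $\Pi(L,\ga)$ on $\Si$. Its monodromy and Stokes data are, by definition, those of the welded connection. Put $H_s=H_s(L^\pm)$ and
\begin{equation}\label{Om}
\Om=\om_{c_0}+\om_{\mathcal O}-\frac1\ka\sum_sdH_s\wedge dt_s .
\end{equation}
By Lemma \ref{free}, $\Om=\Pi^*\om$ wherever $\Pi$ takes values in $\M$. The transition functions (\ref{gs}) have in general an essential singularity at $\ka=0$, but $\Om$ has only a simple pole.

We now solve (\ref{weld}). Let $(L_\sigma,\ga_\sigma,\ka_\sigma)$, $\sigma\in S$, be a germ of a holomorphic family in $\M$, presented with the cut $c_0$ only. A {\em continuation} of it is a germ of a holomorphic family of welded connections over $S\times\C^m$, with parameters $(\ka_\sigma,t)$, such that:
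\begin{itemize}
\item $\ga=\ga_\sigma e^\zeta$, where $\zeta$ lies in a finite-dimensional space $W$ of $\g$-valued trigonometric polynomials;
\item $L=L_\sigma$ and $\zeta=0$ at $t=0$.
\end{itemize}

\begin{lem}\label{solve}
Continuations exist. Any two are joined by a family of continuations which is holomorphic in a parameter $\la$ near $[0,1]$.
\end{lem}
\begin{proof}
Take $r>0$ such that all data are holomorphic for $|{\rm Im}\,z|\le4r$. Let $\mathcal A$ be the Banach algebra of series $f=\sum f_je^{2\pi ijz}$ with the norm $\sum|f_j|e^{2\pi r|j|}$. Let $[f]_+$ and $[f]_-$ be the parts with $j\ge0$ and $j<0$. Let $\mathcal B$ be the Banach space of forms on $\Si'$ with poles of the allowed orders and with all $L^\pm$ in $\mathcal A\otimes\g$. The conditions $p_a\in\mathcal O_a$ define a submanifold of $\mathcal B$.

The flow $\Phi$ shrinks strips, so (\ref{weld}) is not an equation in $\mathcal A$. We replace it by the vanishing of
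\begin{equation}\label{half}
\begin{aligned}
D_0&=L^+-(\ga_\sigma e^\zeta)\cdot L^-,\\
D_s&=[L^+-\Phi^s_{t_s}L^-]_++[\Phi^s_{-t_s}L^+-L^-]_- .
\end{aligned}
\end{equation}
The function $L^-$ is holomorphic and bounded for $-4r<{\rm Im}\,z<r$. So $\Phi^s_{t_s}L^-$ is bounded for $-2r\le{\rm Im}\,z\le r/2$, and its part $[\ ]_+$ lies in $\mathcal A\otimes\g$. The other term is treated symmetrically. Thus $D=(D_0,\dots,D_m)$ is a holomorphic map with components in $\mathcal A\otimes\g$.

At the base point, the derivative of $D$ in $L$ sends $b$ to its jumps: $b^+-\ga b^-\ga^{-1}$ on $c_0$, and $b^+-b^-$ on $c_s$. A collection of jumps $f$ defines a class in $H^1(\Si,\mathcal C^1)$. Suppose that this class vanishes. Then $f$ is the jump of some $b$ which is holomorphic on the open strips. The function $b^+-[f]_+=\ga b^-\ga^{-1}+[f]_-$, with $\ga=1$ on $c_s$, is holomorphic for $|{\rm Im}\,z|<4r$. Hence $b\in\mathcal B$. So the derivative has kernel $H^0(\mathcal C^1)$, and its cokernel embeds in $H^1(\mathcal C^1)$.

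The derivative in $\zeta$ induces the map $\nabla:H^1(\ad\mathcal E)\to H^1(\mathcal C^1)$, which is onto because $\mathbb H^2=0$. Every class in $H^1(\ad\mathcal E)$ is represented on $c_0$, and by density it is represented by a trigonometric polynomial. For large $W$ the derivative in $(L,\zeta)$ is therefore onto, with finite-dimensional kernel. So $\mathcal Z=\{D=0\}$ is locally a manifold submersive over $S\times\C^m$. Extend its given section over $t=0$ to a local section.

We claim that this section satisfies (\ref{weld}). Put $R=L^+-\Phi^s_{t_s}L^-$ and
$$\tilde R=\Phi^s_{-t_s}L^+-L^-=\Phi^s_{-t_s}L^+-\Phi^s_{-t_s}(L^+-R).$$
Both are holomorphic in $t$ and in $z$ near $c_s$. Suppose $R\neq0$. Since $\Phi_0^s$ is the identity, the lowest nonzero homogeneous term of $R$ in $t$ is also that of $\tilde R$. But $[R]_+=0$ and $[\tilde R]_-=0$, so this term vanishes. Hence $R=0$.

Finally, for small $r$ and large $W$, any two continuations are sections of the same $\mathcal Z$. We join them linearly in fibre coordinates.
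\end{proof}

\pt{4. The hierarchies.} The following definition records the structure that the quadratic hierarchy of \cite{LO1} has near a fixed curve.

\begin{defi}\label{hier}
A {\em hierarchy} over an open set $U\subset\M$, with times $T=(T_1,\dots,T_l)$, is a complex manifold $\X$ with a submersion $(\ka,T)$ and an identification $\X|_{T=0}=U$. It is regarded as a germ along $U$. It carries holomorphic functions $K_1,\dots,K_l$ on $\X|_{\ka=0}$, and closed two-forms $\Om$ on the levels $\ka\ne0$, subject to two conditions.

(a) Locally $\Om=\tilde\om-\ka^{-1}\sum d\tilde K_j\wedge dT_j$, where $\tilde\om$ and $\tilde K_j$ are holomorphic in all variables, including $\ka$ at $\ka=0$, and $\tilde K_j|_{\ka=0}=K_j$.

(b) $\Om|_{T=0}=\om$ and $\Om^{d+1}=0$.
\end{defi}

The fibres $\X_{\ka,T}$ are symplectic, and $\Om$ has constant rank $2d$. Its kernel is spanned by fields $V_j$ with $V_jT_i=\ka\de_{ij}$. They commute, because $\Om$ is closed. In local coordinates write $V_j=\ka\p_j+X_j$. The equation $\iota_{V_j}\Om=0$ becomes
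\begin{align}
\iota_{X_j}\tilde\om&=-d\tilde K_j-\ka\,\iota_{\p_j}\tilde\om\quad\text{on the fibres},\label{V1}\\
V_j\tilde K_i&=\ka\,\p_i\tilde K_j+\ka\,\tilde\om(V_j,\p_i).\label{V2}
\end{align}
So $V_j$ is holomorphic at $\ka=0$. There it equals the Hamiltonian field $X_{K_j}$, and the $K_j$ Poisson commute.

Two hierarchies over $U$ with the same times are canonically isomorphic for $\ka\ne0$: follow the flows of the first back to $T=0$, and then the flows of the second. We call this the {\em comparison map}. The hierarchies are {\em equivalent} if it extends holomorphically to $\ka=0$.

\begin{theor}\label{main}
Let $F(H,T)$ be holomorphic near $\C^m\times\{0\}\subset\C^m\times\C^l$, with $F(H,0)=0$. There is a hierarchy $\PP_F$ over the whole of $\M$ with
$$K_j=\frac{\p F}{\p T_j}(H_1,\dots,H_m,T).$$
Its charts are families of welded connections with $t_s=\p F/\p H_s$, and its form is (\ref{Om}). The $H_s$ are globally defined commuting functions on $\PP_F|_{\ka=0}$.
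\end{theor}

We write $\PP$ for the case $F=\sum T_sH_s$, in which $t=T$.

\begin{proof}
Take a local universal family over $U\subset\M$ and a continuation of it. By the implicit function theorem, the equations $t_s=\p_{H_s}F(H(\sigma,t),T)$ determine $t(\sigma,T)$, with $t(\sigma,0)=0$. On the resulting family
$$\sum dH_s\wedge dt_s=-d\Bigl(dF-\sum\p_{T_j}F\,dT_j\Bigr)=\sum d(\p_{T_j}F)\wedge dT_j .$$
So (\ref{Om}) satisfies (a). Near $\{T=0,\ \ka\ne0\}$ we have $\Om=\Pi^*\om$. This gives (b) there, and on the whole chart by analytic continuation. We have obtained a hierarchy over $U$.

Next we show that its equivalence class does not depend on the choices. Suppose that they vary holomorphically with a parameter $\la$. On the enlarged family, with coordinates $(\sigma,\la,T)$, the form $\Om$ still has rank $2d$, for the same reason. So its kernel contains a unique field $Y=\p_\la+Y'$ with $Y'$ tangent to the fibres of $(\ka,\la,T)$. This field is determined by the equation $\iota_Y\tilde\om=0$ on those fibres. Therefore it is holomorphic at $\ka=0$. It equals $\p_\la$ at $T=0$.

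The flow of $Y$ preserves $\ka$, $T$ and $\Om$. It therefore gives the comparison maps between different values of $\la$, and these are equivalences. The $dT_j$ component of $\iota_Y\Om=0$ reads $Y\tilde K_j=\ka\,\tilde\om(Y,\p_j)$. So the equivalences preserve $K_j$.

By Lemma \ref{solve}, the class is thus independent of the continuation. Two presentations of the universal family differ locally by a finite product of gauge transformations $e^X$. Apply Lemma \ref{solve} to the family $e^{\la X}\cdot(L_\sigma,\ga_\sigma)$ near each $\la\in[0,1]$. The class is locally constant in $\la$, so it is independent of the presentation too.

The comparison maps satisfy the cocycle condition for $\ka\ne0$, hence everywhere. The local germs glue to a manifold around $\M$ by the usual shrinking argument, as in \cite{WB}. For the last assertion apply the result to $F+\sum T'_sH_s$ and put $T'=0$.
\end{proof}

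\pt{5. The linear problem.}
\begin{predl}\label{iso}
Let $\ka\neq0$. On the open part of a chart of $\PP_F$ where $\Pi$ takes values in $\M$, the solutions are locally the fibres of $\Pi$. Along a solution there are holomorphic $\g$-valued functions $M_j$ on $\Si'$ such that the system
$$(\ka\p_z+L)\Psi=0,\qquad(\ka\p_j+M_j)\Psi=0$$
is compatible. The monodromy and the Stokes data are constant. Conjugation invariant functions of the monodromy are preserved on the whole chart.
\end{predl}
\begin{proof}
The form $\Om=\Pi^*\om$ has rank $2d$. So $\Pi$ is a submersion and $\ker\Om=\ker d\Pi$. Along a solution the connections $\Pi(L,\ga)$ are therefore identified by a holomorphic family $f(T)$ of gauge transformations on $\Si'$. Put $M_j=-\ka\,\p_jf\,f^{-1}$. The last claim follows by analytic continuation in all variables, including $\ka$.
\end{proof}

The description of solutions as fibres of $\Pi$ extends the projection method of \cite{LO1} to the higher times.

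\section{The critical level and the Hitchin systems}

{\bf 1. All Hitchin flows occur.} Let $Q$ be a homogeneous invariant polynomial on $\g$. Let $c_s$ be a small circle around a point $y_s$, let $w$ be a local coordinate, and write $L=L_wdw$. Take
\begin{equation}\label{eval}
H_s=\frac1{2\pi i}\oint_{c_s}Q(L_w)\frac{dw}{w-y_s}.
\end{equation}
On $\M_0$ this is the value of the differential $Q(L)$ at $y_s$. Such values span all linear functionals of $Q(L)$. So finitely many cuts give all the Hitchin Hamiltonians \cite{H1}. For $F=\sum T_jf_j(H)$, Theorem \ref{main} gives commuting isomonodromic flows whose limits at $\ka=T=0$ are the flows of arbitrary entire functions $f_j(H)$.

If $P_s=\frac12\epsilon(z)\pr{A,A}$, then (\ref{hopf}) and (\ref{gs}) transport $L$ and $\Psi$ along the vector field $\epsilon\p_z$. A welded connection is then an ordinary connection on the reglued curve. The quadratic times thus give the hierarchy of \cite{LO1}.

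\pt{2. Hamiltonians without the level.} Let $c_0$ consist of $g$ disjoint $a$-cycles $a_i$, with constant transition functions $\ga_i\in G$. For $g=0$ take $\ga=1$ on a circle and erase this circle. Put $v_i=\oint_{a_i}L^-$. The flows $\Phi^s_t$ preserve $\oint A\,dz$, so the residue theorem gives, for all $t$,
\begin{equation}\label{mom}
\sum_i(\ga_iv_i\ga_i^{-1}-v_i)=2\pi i\sum_a\Res p_a .
\end{equation}
This is the moment equation for the action of $G$ on $(T^*G)^g\times\prod\mathcal O_a$, with the form $\sum d\pr{v_i,\ga_i^{-1}d\ga_i}+\om_{\mathcal O}$. Let $(\mathcal R,\om_{\mathcal R})$ be the local symplectic quotient. Call $\ga\in G^g$ {\em regular} if there is no nonzero holomorphic $\ad\mathcal E$-valued differential with all $v_i=0$.

\begin{theor}\label{exact}
The regular $\ga$ form the complement of a proper analytic subset. For regular $\ga$, and $(\ga,v,p)$ satisfying (\ref{mom}), there is a unique holomorphic germ in $t$ of welded connections with these data. It does not depend on $\ka$. Near a point whose Higgs bundle lies in $\M$, this gives a chart of $\PP$ in which
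\begin{equation}\label{strong}
\Om=\om_{\mathcal R}-\frac1\ka\sum dH_s\wedge dt_s,\qquad\{H_r,H_s\}=0,\qquad\p_rH_s=\p_sH_r .
\end{equation}
\end{theor}
\begin{proof}
Send $L\in\mathcal B$ to its jumps $f$ on all the cuts, its polar parts $p_a$ and its periods $v_i$. This is a Fredholm operator, holomorphic in $\ga$. Its image lies in the subspace
$$\sum\oint f+\sum(\ga_iv_i\ga_i^{-1}-v_i)=2\pi i\sum\Res p_a .$$
For $\ga=1$ it is an isomorphism onto this subspace, by the classical theory of normalized differentials. The index is constant, so it is such an isomorphism exactly when $\ga$ is regular. This proves the first claim.

Now replace the jumps on $c_s$ by the $D_s$ of (\ref{half}). Since $\oint D_s=\oint(L^+-L^-)$, the new map takes values in the same subspace. The inverse function theorem gives a unique solution of $D=0$ with the given $(v,p)$. It satisfies (\ref{weld}), as in Lemma \ref{solve}. The level does not enter, because $d\ga_i=0$ along the cuts.

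The $\eta$ are constant in $z$, so on a slice for the $G$-action $\om_{c_0}+\om_{\mathcal O}=\om_{\mathcal R}$. The slice has dimension $2d$, and $\om$ pulls back to this nondegenerate form. Hence the slice gives local coordinates on $\M_\ka$, and our family is a continuation with $\zeta=0$. Equation (\ref{V2}) becomes
$$\ka\,\p_rH_s+X_{H_r}H_s=\ka\,\p_sH_r .$$
It holds for all small $\ka$, and the $H_s$ do not depend on $\ka$. This proves (\ref{strong}).
\end{proof}

So the same functions $H_s$ define the non-autonomous system and, with $t$ frozen, a commuting autonomous one. By (\ref{strong}) the form $\sum H_sdt_s$ is closed on solutions, and defines a tau function of all the times.

\pt{3. There are no other hierarchies.} We call the Hamiltonians {\em complete} if the following holds: $\M_0$ is a connected algebraic variety, $m=d$, the functions $H_1,\dots,H_d$ are algebraic and independent on $\M_0$, and every holomorphic function on $\M_0$ is an entire function of them.

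The last condition holds if $H:\M_0\to\C^d$ is proper and onto, with connected fibres. Completeness also holds for $n=0$ and $g\ge2$, with $\M$ the space of stable connections with central automorphisms. Indeed, $\M_0$ is then connected, the generic fibre of $H$ is an abelian variety \cite{H1,Fa}, and $H$ has a section \cite{H4}.

\begin{theor}\label{class}
If the Hamiltonians are complete, every hierarchy $\X$ over $\M$ is equivalent to some $\PP_F$. The function $F$ is unique up to adding a function of $T$.
\end{theor}
\begin{proof}
{\em The obstruction.} Let $\varphi:\X\to\Y$ be a comparison map which is regular at $\ka=0$ modulo $T^k$, where $k\geq1$. Choose local coordinates $(x,\ka,T)$ on both sides so that $\varphi=x+\varphi_k+O(T^{k+1})$, with $\varphi_k$ homogeneous of degree $k$ in $T$. Since $\varphi$ intertwines the flows,
$$X_j^\Y-X_j^\X=\ka\,\p_j\varphi_k+O(T^k).$$
So $\varphi_k$ has at most a simple pole at $\ka=0$. Let $R$ be its residue. The symplectic forms of the fibres agree modulo $T^k$. By (\ref{V1}) and Euler's identity,
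$$\iota_R\,\om=-d_xf,\qquad f=\frac1k\sum_jT_j\bigl(K^\Y_j\circ\varphi-K_j^\X\bigr)\quad\bmod T^{k+1}.$$
The function $f$ is globally defined on $\X|_{\ka=0}$, modulo $T^{k+1}$. Its terms of degree less than $k$ do not depend on $x$, and we drop them. What remains is a form $f(H,T)$ of degree $k$ in $T$, with coefficients entire in $H$. The map $\varphi$ is regular modulo $T^{k+1}$ exactly when $f$ does not depend on $H$.

{\em The formal solution.} Let $\Y=\PP_F$, and subtract from $F$ a form $f'(H,T)$ of degree $k$. In a chart this changes $t$ and $H$ by $O(T^k)$, and $V_j$ by $O(T^{k-1})$. So $\varphi$ is unchanged modulo $T^k$, while $K_j^\Y$ changes by $-\p_jf'+O(T^k)$. The obstruction becomes $f-f'$. Starting from $F=0$, we obtain by induction a series $F$ in $T$, with entire coefficients, for which all Taylor coefficients of $\varphi$ are regular at $\ka=0$. It is unique if we require $F(0,T)=0$.

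{\em Convergence.} Let $x_0\in\M_0$ be a regular point of $H$. Take charts $(x,\ka,T)$ of $\X$ and $(y,\ka,t)$ of $\PP$ near $x_0$, which agree on $\M$ and contain a disc $|\ka|\le\varepsilon$. For $|\ka|$ near $\varepsilon$ and small $T,t$, follow the flows of $\X$ from $(x,\ka,T)$ back to $T=0$, and then those of $\PP$ up to the time $t$. This gives a holomorphic map $y=\psi(x,\ka,T,t)$. Put
$$I(x,T,t)=\frac1{2\pi i}\oint_{|\ka|=\varepsilon}\psi\,d\ka .$$
Then $I(x,0,0)=0$ and $\p_{t_s}I(x,0,0)=X_{H_s}(x)$. These $d$ vectors are independent near $x_0$. So for a suitable linear map $\ell:\C^{2d}\to\C^d$, the equation $\ell I=0$ has a unique formal solution $t(x,T)$ vanishing at $T=0$, and this solution converges.

Compose $\varphi$ with the map from the chart of $\PP_F$ to that of $\PP$. We get formal series $(y,t)(x,\ka,T)$, with coefficients holomorphic for $|\ka|\le\varepsilon$. They satisfy $y=\psi(x,\ka,T,t)$, because the solutions in both charts are the fibres of $\Pi$. Put $t^*=t(x,0,T)$, and apply the flows $V_s$ of $\PP$ for the times $(t^*_s-t_s)/\ka$. These times are regular at $\ka=0$ and vanish at $T=0$. Hence the series $y^*=\psi(x,\ka,T,t^*)$ also has coefficients holomorphic for $|\ka|\le\varepsilon$.

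It follows that $I(x,T,t^*)=0$, so $t^*$ converges. Then $y^*$ converges on the circle $|\ka|=\varepsilon$, and in the disc by the maximum principle. At $\ka=0$ the flows $V_s$ preserve $t$ and $H$. Therefore
$$t^*=\p_HF(h,T),\qquad h=H(y^*,\ka,t^*)\big|_{\ka=0},$$
where $t^*$ and $h$ converge. On a transversal to the fibre of $H$ through $x_0$ the map $x\mapsto h$ is invertible. So $\p_HF$ converges near $(H(x_0),0)$.

The points $H(x_0)$ fill the complement of a hypersurface in $\C^d$. Apply the maximum principle on small discs whose boundaries avoid this hypersurface. We find that $\p_HF$, and hence $F$, converges near $\C^d\times\{0\}$. Finally, $\varphi$ converges near $\ka=0$ by the maximum principle in $\ka$.
\end{proof}

\pt{4. The range of the times.} One would like to have a single disc of times for the whole phase space, as in the quadratic case. We show that this fails for every other Hamiltonian.

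Let $n=0$ and $g\ge2$, with $\M$ as above and with complete Hamiltonians of the form (\ref{eval}). The scaling $(L,\ka)\mapsto(\la L,\la\ka)$ acts on $\M$ and on the base $\C^d$. Let $E$ be its generator, and put $\vartheta=\iota_E\om$ on $\M_0$. We use one more known fact \cite{H2,Si}: $\M$ is part of the twistor space of $\M_0$, so that the class $\Theta=\p_\ka[\om]|_{\ka=0}$ is a nonzero multiple of a K\"ahler class. This K\"ahler class polarizes the generic fibres $A_b=H^{-1}(b)$ and determines flat metrics on them.

Let $\X$ be a hierarchy over $\M$ with one time, and with $K|_{T=0}=f(H)$. Consider germs of holomorphic families of tori $A(T)\subset\X_{0,T}$ with $A(0)=A_b$. Let $\rho(b)$ be the supremum of the radii $R$ for which the period map of such a family continues to a holomorphic map from the disc $|T|<R$ to the Siegel half-space. Put $\rho(b)=0$ if there is no such family. Thus $\rho(b)$ bounds the time during which the Liouville torus can survive.

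\begin{theor}\label{range}
(i) For every $\X$, with a constant $C$ independent of $\X$ and $b$,
\begin{equation}\label{bound}
\rho(b)\,\|X_{Ef-f}\|_{A_b}\le C\,\|\vartheta\|_{A_b}.
\end{equation}
If $\inf_{|\la|\ge1}\rho(\la b)>0$ for each $b$ in some open set, then $f$ is a quadratic Hitchin Hamiltonian plus a constant.

(ii) Let $f$ be homogeneous of degree $k\ge2$, and let $df(b)\ne0$. Then $\rho(\la b)\le C_b|\la|^{2-k}$ for every $\X$. For $\X=\PP_{Tf}$ one has $\rho(\la b)=|\la|^{2-k}\rho(b)$ and $0<\rho(b)<\infty$.
\end{theor}
\begin{proof}
(i) Cover $\X$ by charts with Darboux coordinates on the fibres. Let $\p_\ka^\alpha$ and $\p_T^\alpha$ be the coordinate fields of the chart $\alpha$. The field $V$ preserves the symplectic forms of the fibres. So $V=\ka\p^\alpha_T+X_{K_\alpha}$, with $K_\alpha$ holomorphic and equal to $K$ at $\ka=0$. Put
$$Y_{\alpha\beta}=\p_\ka^\beta-\p_\ka^\alpha,\qquad W_{\alpha\beta}=\p_T^\beta-\p_T^\alpha .$$
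Then $\ka W_{\alpha\beta}=X_{K_\alpha-K_\beta}$. On $\M_0$ this gives
$$W_{\alpha\beta}=X_{h_{\alpha\beta}},\qquad h_{\alpha\beta}=Y_{\alpha\beta}f+\p_\ka^\alpha K_\alpha-\p_\ka^\beta K_\beta .$$
We have $\vartheta(X_h)=Eh$. Since $E\ka=\ka$, the cocycle $[E,Y]$ is cohomologous to $-Y$. Hence, in $H^1(\M_0,\mathcal O)$,
$$[\vartheta(W)]=[E(Yf)]=[Y(Ef-f)]=[(\iota_Y\om)(X_{Ef-f})].$$
The cocycle of closed forms $\iota_Y\om$ represents $\pm\Theta$. The Kodaira--Spencer class $\mu\in H^1(A_b,TA_b)$ of a family $A(T)$ maps to the restriction of $[W]$. The field $X_{Ef-f}$ is tangent to $A_b$. Therefore
$$\vartheta(\mu)=\pm\,\iota_{X_{Ef-f}}\Theta\qquad\text{in }H^1(A_b,\mathcal O).$$
The norm of the right side is a fixed nonzero multiple of $\|X_{Ef-f}\|$. The Schwarz lemma for the Siegel half-space gives $\|\mu\|\le{\rm const}/R$. This proves (\ref{bound}).

Write $f=\sum f_k$ with $f_k$ homogeneous of degree $k$. The scaling is an isometry $A_b\to A_{\la b}$. It multiplies $\vartheta$ by $\la$ and $X_{f_k}$ by $\la^{k-1}$. So
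$$\rho(\la b)\,\Bigl\|\sum_k(k-1)\la^{k-1}X_{f_k}\Bigr\|_{A_b}\le C|\la|\,\|\vartheta\|_{A_b}.$$
If $\rho(\la b)$ is bounded below for $|\la|\geq1$, Cauchy's estimate gives $df_k(b)=0$ for $k>2$. If this holds on an open set, these $f_k$ vanish. This proves (i). The same inequality gives the upper bound in (ii).

(ii) Let $k_s$ be the degree of $H_s$. The substitution
$$(L,\ka,t_s,T)\mapsto(\la L,\la\ka,\la^{2-k_s}t_s,\la^{2-k}T)$$
preserves (\ref{weld}) and the equations $t_s=T\p_{H_s}f$, and multiplies $\Om$ by $\la$. So it acts on the germ $\PP_{Tf}$, which gives the scaling law.

It remains to show that $\rho(b)>0$. The $H_s$ are defined on $\PP_{Tf}|_{\ka=0}$, so for small $T$ the equations $H=b$ cut out a family of tori $A(T)$ near $A_b$. Since $\Om$ is closed, the class $\p_\ka[\om]|_{\ka=0}$ on $A(T)$ does not depend on $T$. It is represented by a cocycle of closed holomorphic one-forms, so it has no $(0,2)$ part. As a multiple of a real class it has type $(1,1)$. The polarization therefore persists for small $T$.
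\end{proof}

\section{Genus zero: higher Schlesinger equations}

Let $\Si=\C P^1$, with simple poles at finite points. Then $\mathcal R=\prod\mathcal O_a/\!/G$, and $L=\sum p_a\,dw/(w-x_a)$ at $t=0$. By Theorem \ref{exact} the hierarchy has the form
$$2\pi i\ka\,\p_sp_a=\Bigl[p_a,\frac{\p H_s}{\p p_a}\Bigr],$$
up to simultaneous conjugation. For a circle around $x_a$ with the density $\frac12\pr{L_w,L_w}dw$, the time shifts $x_a$. When the other times vanish, its Hamiltonian is $2\pi i\sum_{b\ne a}\pr{p_a,p_b}/(x_a-x_b)$. These flows are the Schlesinger equations.

For the Hamiltonians (\ref{eval}), with polynomials $Q_s$, let $q_s(w)$ be the gradient of $Q_s$ at $L_w$ for $t=0$. To first order, (\ref{weld}) prescribes the jump $t_s\p_w\xi_s$, where $\xi_s=q_s(w)/2\pi i(w-y_s)$. So outside $c_s$ the function $L_w$ acquires the term $t_sq_s(y_s)/2\pi i(w-y_s)^2$, and inside it acquires the regular part of $t_s\p_w\xi_s$. Hence
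$$H_r=H_r\big|_{t=0}+\frac1{2\pi i}\Bigl(\sum_{s\ne r}t_s\frac{\pr{q_r(y_r),q_s(y_s)}}{(y_r-y_s)^2}+\frac{t_r}2\pr{q_r(y_r),q_r''(y_r)}\Bigr)+O(t^2).$$
At $t=0$ these are the higher Gaudin Hamiltonians.

Poles of higher order are also allowed in Theorems \ref{main} and \ref{exact}. In particular the theorems apply to the linear problems found in \cite{BCR} for the multi-particle Painlev\'e systems of \cite{T2}.

\section{Genus one: the Calogero hierarchy and Painlev\'e VI}

{\bf 1. Proof of Theorem \ref{cal}.} Let $G={\rm SL}_N$ with the trace form, and let $\Si=\C/(\Z+\tau\Z)$. Take a simple pole at $0$, with the orbit of the matrix $p_{ij}=\nu(1-\de_{ij})$. Its eigenvalues are $(N-1)\nu,-\nu,\dots,-\nu$, and no proper nonempty part of them has sum zero. So all Higgs bundles with this residue are irreducible. Let $\M$ be the space of irreducible $\ka$-connections. Its fibre $\M_0$ is the completed Calogero phase space.

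Choose $0<y_N<\dots<y_2<y_0<{\rm Im}\,\tau$, and let $c_k$ be the line ${\rm Im}\,z=y_k$. We work in the strip $y_0-{\rm Im}\,\tau<{\rm Im}\,z<y_0$. Put
$$\ga=e^{2\pi iu},\qquad u={\rm diag}(u_1,\dots,u_N),\qquad P_k=\tfrac1k\tr A^k .$$
A nontrivial line bundle of degree zero has no sections, so $\ga$ is regular when $u_i-u_j\notin\Z+\tau\Z$. Fix the residue equal to $p$. Then (\ref{mom}) determines the off-diagonal part of $\oint L^-$, and its diagonal part $v$ is free. We get $\om_{\mathcal R}=2\pi i\sum dv_i\wedge du_i$. At $t=0$ the form $L$ is (\ref{lax}).

The flow on $c_2$ is the translation $A(z)\mapsto A(z+t)$. By uniqueness, its only effect on the Hamiltonians is to replace $\tau$ by $\tau+t$. So we may use $\tau$ itself as the time $t_2$. Uniqueness also shows that the germs of $H_k$ at different points $(u,v,\tau)$ fit together.

Now Theorem \ref{exact} gives the commutation relations and the equations (\ref{pc}). This chart is defined for all $\ka$, so Proposition \ref{iso} gives the isomonodromy for every $\ka\ne0$. Theorem \ref{main} gives the extension to the completed phase space. \qed

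\pt{2. Explicit terms.} Put $u_{ij}=u_i-u_j$ and $E_2=-(\log\theta)''$, which differs from $\wp$ by a constant. The identity $\phi(u,z)\phi(-u,z)=E_2(z)-E_2(u)$ gives
$$H_2^0=\frac12\sum v_i^2-\nu^2\sum_{i<j}E_2(u_{ij}),\qquad
H_3^0=\frac13\sum v_i^3-\nu^2\sum_{i<j}(v_i+v_j)E_2(u_{ij}).$$
The terms with $\nu^3$ cancel, since $\phi(-u,z)=-\phi(u,-z)$ and an elliptic function with one pole has no residue.

Let $\sum_j\xi_{k,j}e^{2\pi ijz}$ be the traceless part of $(L^0)^{k-1}$ for $0<{\rm Im}\,z<{\rm Im}\,\tau$, and let $q=e^{2\pi i\tau}$. The derivative $\p_kL$ at $t=0$ has no pole. It equals some function $b$ below $c_k$, and $b+\p_z\xi_k$ above it. The condition on $c_0$ is $(b+\p_z\xi_k)(z+\tau)=e^{-2\pi i\ad u}b(z)$. Solving it in Fourier modes, we find for $l\ge k$
$$\p_kH_l\big|_{t_3=\dots=t_N=0}=2\pi i\sum_{j\ne0}j\,q^j\tr\Bigl(\xi_{l,-j}\,(e^{-2\pi i\ad u}-q^j)^{-1}\xi_{k,j}\Bigr).$$

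\pt{Example 1.} For $N=2$ put $u_1=-u_2=u$. The only time is $\tau$, and (\ref{pc}) becomes
$$(2\pi i\ka)^2\,\frac{d^2u}{d\tau^2}=\nu^2\wp'(2u|\tau).$$
This is the elliptic Painlev\'e VI with four equal constants $\nu^2/8\ka^2$, which is the family of \cite{LO1}.

\pt{Example 2.} For $N=3$ there is one new time. The relation $\p_3H_2=\p_\tau H_3$ gives
$$H_2=H_2^0-t_3\,\nu^2\sum_{i<j}(v_i+v_j)\,\p_\tau E_2(u_{ij}|\tau)+O(t_3^2).$$
For fixed times, $H_2$ and $H_3$ define an integrable deformation of the three-body Calogero system. For $\ka\neq0$ the same two functions generate commuting isomonodromic flows in $\tau$ and $t_3$.

\end{document}
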